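\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[mathscr]{eucal}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\WW}[1]{\mathscr{W}^{(2)}_{#1}}
\newcommand{\hSL}[1]{\widehat{s\ell}(#1)}
\newcommand{\hGL}[1]{\widehat{g\ell}(#1)}
\newcommand{\SL}[1]{s\ell(#1)}
\newcommand{\GL}[1]{g\ell(#1)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\oC}{\mathbb{C}}
\newcommand{\oQ}{\mathbb{Q}}
\newcommand{\oZ}{\mathbb{Z}}
\newcommand{\dd}{\partial}
\newcommand{\bref}[1]{\textbf{\ref{#1}}}
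\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator*{\Res}{Res}

\numberwithin{equation}{section}
\makeatletter
\def\@secnumfont{\bfseries}
\def\subsubsection{\@startsection{subsubsection}{3}%
  \z@{.5\linespacing\@plus.7\linespacing}{-.5em}{\normalfont\bfseries}}
\makeatother
\swapnumbers
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}

\begin{document}

\title{$\WW{n}$ algebras and the Wakimoto construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Feigin and Semikhatov that
  identifies the Heisenberg coset of $\WW{n}(k)$ with
  $\hSL{n|1}_{k'}/\hGL{n}_{k'}$, where $(k+n-1)(k'+n-1)=1$.  One step
  of the Wakimoto construction, applied to a product of $n$ fermionic
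  currents, splits off one Miura factor.  After $n$ steps we have a
  homomorphism to $\WW{n}$, and a character count shows that it is an
  isomorphism.  We also prove that the two factored currents generate
  the entire centralizer of the screenings, for each root system of
  $\SL{n|1}$.  The proof applies to every $k\notin\oQ$ and uses
  neither Hamiltonian reduction nor the $W_\infty$ algebra.
\end{abstract}

\maketitle

\section{Introduction}
The $\WW{n}$ algebras of Feigin and Semikhatov~\cite{FS} continue the
series that starts with the $\beta\gamma$ system, $\hSL2$, and the
Bershadsky--Polyakov algebra.  They have two constructions, one from
screening operators and the other from a coset of $\hSL{n|1}$.  The
main assertion of~\cite{FS} is that the two agree.  We prove this by
mapping the second directly onto the first.

Throughout, $n\geq2$, $k\in\oC\setminus\{-n\}$, and
\begin{equation*}
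  K=k+n,\qquad \kappa=k+n-1,\qquad \kappa'=k'+n-1 .
\end{equation*}

\subsubsection*{$\WW{n}$ as a kernel of screenings}
Let $u_1,\dots,u_n,Y$ be free currents, with the OPEs
$\mu(z)\mu'(w)\sim(\mu,\mu')/(z-w)^2$ determined by
\begin{equation}\label{gram}
  (u_a,u_b)=K\delta_{ab}-\kappa,\qquad (u_a,Y)=1,\qquad (Y,Y)=0 .
\end{equation}
For a linear combination $\mu$ of these currents, $e^\mu$ denotes the
vertex operator with $\dd e^\mu=\mu e^\mu$.  Put $x=e^Y$, and let
$\cV$ be the vertex algebra generated by the currents and $x^{\pm1}$.
For $0\leq m\leq n$, the algebra $\WW{n[m]}(k)\subset\cV$ is the
centralizer (joint kernel) of the $n$ screenings $S_\mu=\oint e^\mu$
with the momenta
\begin{equation}\label{momenta}
  \alpha_a=u_{a+1}-u_a\ \ (1\leq a<n,\ a\neq m),\qquad
  -u_m\ \ (\text{if }m>0),\qquad u_{m+1}\ \ (\text{if }m<n).
\end{equation}
It contains the current
$\cH=\frac1n\bigl(u_1+\dots+u_n+((n-1)\kappa-1)Y\bigr)$, which is
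orthogonal to every~$u_a$.

\begin{Thm}\label{thm:free}
  The algebra $\WW{n[m]}(k)$ contains the normal-ordered currents
  \begin{align*}
    \cE_{n[m]}&=\bigl((\kappa\dd-u_1)\cdots(\kappa\dd-u_m)\,1\bigr)\,x,\\
    \cF_{n[m]}&=\bigl((\kappa\dd+u_n)\cdots(\kappa\dd+u_{m+1})\,1\bigr)\,x^{-1}.
  \end{align*}
  If $k\notin\oQ$, it is generated by them.
\end{Thm}

\noindent
This is Theorem~1.1 of~\cite{FS}.  The first statement is proved
there, and the second is left as an expectation for generic~$k$.

\subsubsection*{$\WW{n}$ as a coset}
Let $\hSL{n|1}_{k'}$ be the universal affine vertex superalgebra in
which $\hSL{n}$ has level~$k'$.  We write $A/B$ for the commutant of
$B$ in $A$, and $\widehat{\mathfrak h}$ for the Heisenberg algebra
generated by~$\cH$.

\begin{Thm}\label{thm:coset}
  Let $k\notin\oQ$ and $\kappa\kappa'=1$.  The algebras
  $\WW{n[m]}(k)$, $0\leq m\leq n$, are isomorphic to each other, and
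  \begin{equation*}
    \hSL{n|1}_{k'}\big/\hGL{n}_{k'}\;\cong\;
    \WW{n[m]}(k)\big/\widehat{\mathfrak h}.
  \end{equation*}
\end{Thm}

\noindent
This is Theorem~1.2 of~\cite{FS}, with an explicit meaning given to
the generic levels assumed in that paper.  Its refinement, Theorem~3.1
of~\cite{FS}, is contained in Theorem~\bref{thm:coset2} below.

The argument in~\cite{FS} is an outline, and the statement was later
cited as a conjecture~\cite{CGN}.  The only proof for all $n$ that we
know combines two works.  Genra~\cite{G} identified $\WW{n}$ with the
subregular Hamiltonian reduction of $\hSL{n}$, using a spectral
sequence for the BRST complex.  Creutzig and Linshaw~\cite{CL} then
obtained the coset isomorphism as a case of a much more general
triality.  They prove that both cosets are generically simple, find
strong generators by invariant theory, realize both as quotients of
the two-parameter $W_\infty$ algebra~\cite{L}, and compare truncation
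curves.  The possibility of a free-field proof is raised in
both~\cite{CL} and~\cite{CGN}.

Our proof rests on one calculation.  Let $f_1,\dots,f_n$ be one
$n$-plet of fermionic currents in $\hGL{n|1}$, and express this
algebra through $\hGL{n-1|1}$ and free fields.  The bosonic ghosts can
then be discarded from the product $f_n\cdots f_1$, and what remains
is a first-order differential operator applied to $f_{n-1}\cdots f_1$.
This operator is the factor $\kappa\dd+u_n$ in $\cF_{n[0]}$, with
$\kappa=1/\kappa'$.  Iterating gives a homomorphism, so no operator
products have to be compared, and it only remains to count dimensions.

Several ingredients have precedents.  Parabolic Wakimoto realizations
are due to Feigin and Frenkel~\cite{FF}.  The idea of describing a
coset by discarding the ghosts of its denominator goes back
to~\cite{GMM} and is developed in BRST language in~\cite{CH}.  The
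closest rigorous uses of Wakimoto realizations are~\cite{ACL}, for the
coset construction of principal W~algebras, and~\cite{AFN}, for the
center of $\hGL{n|1}$ at the critical level.  The $s=0$ case of the
series~\eqref{series} occurs in~\cite{AFN} and counts the plane
partitions with a pit studied in~\cite{BFM}.  Strong generators of
$\WW{n}$ of elementary symmetric type were found in~\cite{GK}.  The
change of $m$ is a fermionic reflection in the sense of~\cite{LS}; see
also~\cite[Appendix~A]{CH} for $n=3$ and~\cite{BBF} for the deformed
algebras.

Apart from free-field calculus and the formulas of Weyl and Jacobi, we
quote three standard facts, each stated where it is used.  They are
the Kac determinant formula for the Virasoro algebra, the bosonization
of one $\beta\gamma$ system, and complete reducibility for $\hGL{n}$
at irrational level.

In Sec.~\ref{sec:screenings}, we prove Theorem~\bref{thm:free}.  The
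two currents are shown to commute with the screenings
in~\bref{sec:currents}, the centralizer for $m=0$ is found
in~\bref{sec:symbols}, and the other $m$ are reduced to this case
in~\bref{sec:reflection}.  In Sec.~\ref{sec:affine}, we construct the
homomorphism in~\bref{sec:hom}, compute the character of the coset
in~\bref{sec:char}, and deduce Theorem~\bref{thm:coset}
in~\bref{sec:end}.

\section{$\WW{n}$ algebras from the screenings}\label{sec:screenings}

\subsection{Realizations}\label{sec:conventions}
The currents of~\cite{FS} are $R_i^+=u_{m+1+i}$ and $R_i^-=-u_{m-i}$,
and the exponential $e^{\Xi}$ there is our~$x$.  In the
basis~\eqref{gram}, all the realizations lie in the same
algebra~$\cV$.

We write $\oC\{\dots\}$ for the ring of differential polynomials in
the listed variables.  Free-field normal ordering identifies $\cV$
with $\oC\{x,u_1,\dots,u_n\}[x^{-1}]$, where $Y=\dd x/x$.
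Juxtaposition means the commutative product in this ring.  Modes are
defined by $A(z)=\sum A_{(r)}z^{-r-1}$, and $\langle A,B\rangle$ is
the vertex subalgebra generated by $A$ and~$B$.

The kernel of each $S_\mu$ is a vertex subalgebra, and $S_\mu A$ is
the residue of $e^\mu(z)A(w)$ at $z=w$.  For a differential polynomial
$P$ in the $u_a$, Wick's theorem gives, with $t=z-w$,
\begin{equation}\label{wick}
  e^\mu(z)\,\bigl(P(u_a)\,x^{-1}\bigr)(w)
  =t^{-(\mu,Y)}\,{:}\,e^\mu(z)\,x^{-1}(w)\,
  P\Bigl(u_a(w)-\frac{(\mu,u_a)}{t}\Bigr){:}\,,
\end{equation}
where the derivatives in $P$ are taken with respect to~$w$.

In the $n[m]$ realization, we assign charge $1$ and dimension
$\frac n2-m$ to $x$, and charge $0$ and dimension $1$ to the currents.
Then $\cE_{n[m]}$ and $\cF_{n[m]}$ have charges $\pm1$ and
dimension~$\frac n2$.  The bigraded components of $\cV$ are
finite-dimensional, and $\ch$ denotes the trace of
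$\zeta^{\mathrm{charge}}q^{\mathrm{dimension}}$.  With
$(y)_j=\prod_{i=0}^{j-1}(1-yq^i)$, we put
\begin{equation}\label{chi}
  \chi=\frac{1}{(\zeta q^{n/2})_\infty\,(\zeta^{-1}q^{n/2})_\infty}\,
  \prod_{i=1}^{n-1}\frac1{(q^i)_\infty}.
\end{equation}
The monomials $\zeta^{\pm1}q^{n/2}$ and $\zeta^0q^1$ have coefficient
$1$ in~$\chi$.

\subsection{Centralizer of the screenings: the two
  currents}\label{sec:currents}
We begin with the first statement of Theorem~\bref{thm:free}.  For the
bosonic screenings, the check is the familiar one for the Miura
transformation~\cite{FL}.

\begin{lemma}\label{member}
  The currents $\cE_{n[m]}$ and $\cF_{n[m]}$ lie in $\WW{n[m]}(k)$.
\end{lemma}

\begin{proof}
  The isometry $u_a\mapsto-u_{n+1-a}$, $Y\mapsto-Y$ exchanges $m$ with
  $n-m$ and $\cE$ with $\cF$, so it suffices to treat $\cF_{n[m]}$.
  Put $D_a=\kappa\dd_w+u_a(w)$.  The residue at $z=w$ commutes with
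  every $D_a$, and
  \begin{equation}\label{zero-res}
    \Res_{z=w}\,{:}\,e^\mu(z)\Bigl(\frac{\mu(w)}t-\frac1{t^2}\Bigr){:}
    =\mu e^\mu-\dd e^\mu=0 .
  \end{equation}
  We apply~\eqref{wick} to $P=D_n\cdots D_{m+1}1$.  For $\mu=\alpha_a$
  with $a<m$, there are no contractions.  For $\mu=\alpha_a$ with
  $a>m$, only two factors change, and
  \begin{equation*}
    \Bigl(D_{a+1}-\frac Kt\Bigr)\Bigl(D_a+\frac Kt\Bigr)
    =D_{a+1}D_a+K\Bigl(\frac\mu t-\frac1{t^2}\Bigr).
  \end{equation*}
  For the fermionic screenings, we use
  $D_a\pm\kappa/t=t^{\pm1}D_at^{\mp1}$.  The shifted polynomial times
  $t^{-(\mu,Y)}$ equals $D_n\cdots D_{m+2}(\mu/t-1/t^2)$ for
  $\mu=u_{m+1}$, and $D_n\cdots D_{m+1}t$ for $\mu=-u_m$.  In each
  case the OPE is regular or has zero residue by~\eqref{zero-res}.
\end{proof}

\subsection{Centralizer of the screenings: symbols}\label{sec:symbols}
For the rest of this section, $k\notin\oQ$.  Let all $\dd^ru_a$ have
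degree $1$ and all $\dd^rx$ degree~$0$.  The \textit{symbol} of an
element of $\cV$ is its component of top degree, and $\gr\cA$ is the
span of the symbols of a subspace~$\cA$.  Passing to $\gr$ preserves
characters.  Every Wick contraction removes at least one $u_a$, so the
symbol of $A_{(-1)}B$ is the product of the symbols of $A$ and~$B$.
Hence $\gr$ takes vertex subalgebras to differential subalgebras.

Let $\sigma_j$ be the elementary symmetric polynomials in
$u_1,\dots,u_n$, and set
\begin{equation*}
  (\tau_0,\tau_1,\dots,\tau_{n-1},\tau_n)
  =(x,\sigma_1,\dots,\sigma_{n-1},\sigma_n/x),\qquad
  \cR=\oC\{\tau_0,\dots,\tau_n\}.
\end{equation*}
The $\tau_i$ have nonzero Jacobian with respect to $x,u_1,\dots,u_n$.
By the chain rule, they and all their derivatives are algebraically
independent.  Therefore $\ch\cR=\chi$ in the $n[0]$ grading.  We show
that $\cR$ bounds the subalgebra generated by the two currents from
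below, and the centralizer from above.

\begin{lemma}\label{lower}
  We have $\cR\subset\gr\langle\cE_{n[0]},\cF_{n[0]}\rangle$.
\end{lemma}

\begin{proof}
  The two generators have the symbols $\tau_0$ and $\tau_n$.
  By~\eqref{wick}, their operator product is
  \begin{equation*}
    {:}\,x(z)\,x^{-1}(w)\,(D_n-1/t)\cdots(D_1-1/t)\,1\,{:}\,.
  \end{equation*}
  The coefficient of $t^{-j}$ has charge $0$ and dimension $n-j$.  Its
  degree is thus at most $n-j$, and the terms of this degree contain
  no $Y$ and no derivatives of the $u_a$.  These terms come from
  \begin{equation}\label{lambda}
    \sigma_{n-j}\,(\kappa\dd_w-1/t)^j\,1
    =\sigma_{n-j}\,t^{-j}\prod_{i=0}^{j-1}(i\kappa-1).
  \end{equation}
  Taking $j=1,\dots,n-1$ gives the remaining $\tau_i$ as symbols.
\end{proof}

\subsubsection{One bosonic screening}
Let $\alpha=\alpha_a$.  The algebra $\cV$ is the tensor product of
$\oC\{\alpha\}$ and the subalgebra generated by $x^{\pm1}$,
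$u_a+u_{a+1}$, and the other~$u_b$.  The screening acts on the first
factor, as a nonzero map $\oC\{\alpha\}\to\oC\{\alpha\}e^\alpha$.  It
commutes with the Virasoro current
$T=\frac1{4K}\alpha^2+\frac{K-1}{2K}\dd\alpha$ of central charge
$1-6(K-1)^2/K$, because $e^\alpha$ is primary of weight~$1$.

By the Kac determinant formula~\cite{KR}, the Verma module with this
central charge and highest weight $h$ is irreducible unless
$4Kh=(rK-s)^2-(K-1)^2$ for some integers $r,s\geq1$.  For $h=1$ this
reads $rK-s=\pm(K+1)$, which is impossible for $K\notin\oQ$.  The Fock
space $\oC\{\alpha\}e^\alpha$ has the same character as this Verma
module, so it is irreducible and $S_\alpha$ is onto.  The kernel of
$S_\alpha$ in $\oC\{\alpha\}$ therefore has the character
$(1-q)/(q)_\infty$.  It contains $T$, so its symbols include
$\oC\{\alpha^2\}$, which already has this character.  It follows that
\begin{equation}\label{gr-bos}
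  \gr\ker S_{\alpha_a}=
  \oC\{x,u_1,\dots,u_{a-1},\;u_a+u_{a+1},\;u_au_{a+1},\;
  u_{a+2},\dots,u_n\}[x^{-1}].
\end{equation}

\subsubsection{One fermionic screening}\label{sec:ferm}
Fix $j$ and put $u=u_j$.  The currents $h_a=u_a-u+KY$, $a\neq j$, are
orthogonal to $u$ and~$Y$.  Hence $\cV=\Pi\otimes\pi$, where $\pi$ is
generated by the $h_a$ and $\Pi$ by $u$ and $x^{\pm1}$, with
$(u,u)=(u,Y)=1$.  Let $\cB$ be the $\beta\gamma$ system,
$\beta(z)\gamma(w)\sim1/(z-w)$.  The Friedan--Martinec--Shenker
bosonization (\cite{FMS}, \cite[Ch.~7]{Fr}) states that each of the
assignments
\begin{equation*}
  \mathrm{(I)}\quad\gamma=x,\ \ \beta=ux^{-1},
  \qquad\qquad
  \mathrm{(II)}\quad\gamma=ux,\ \ \beta=x^{-1}
\end{equation*}
embeds $\cB$ in $\Pi$, and that the image is the kernel in $\Pi$ of
$S_u$ for (I) and of $S_{-u}$ for~(II).

In particular, $\ker S_u=\cB\otimes\pi$ is spanned by the ordered
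monomials in the negative modes of $\gamma$, $\beta$, and the~$h_a$.
Their symbols are distinct monomials in the derivatives of $x$, $u/x$,
and $u_a-u$, and so are linearly independent.  For $j=1$, this gives
\begin{equation}\label{gr-ferm}
  \gr\ker S_{u_1}=\oC\{x,\;u_1/x,\;u_2,\dots,u_n\}.
\end{equation}

The two descriptions are combined by the classical argument of
extending a function across a set of codimension two.

\begin{lemma}\label{upper}
  We have $\gr\WW{n[0]}(k)\subset\cR$.
\end{lemma}

\begin{proof}
  Let $f\in\gr\WW{n[0]}(k)$.  By the chain rule, $f$ can be uniquely
  written as a polynomial in the $\dd^r\tau_i$, $r\geq1$, with
  coefficients in $\oC(x,u_1,\dots,u_n)$.  By~\eqref{gr-bos}, $f$ is
  symmetric in the~$u_a$.  So are its coefficients, which are
  therefore rational functions of $\tau\in\oC^{n+1}$.  We must show
  that they have no poles.

  By~\eqref{gr-bos} and~\eqref{gr-ferm}, $f$ is a differential
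  polynomial in each of the coordinate systems
  \begin{equation*}
    \eta'=(x,\,u_1+u_2,\,u_1u_2,\,u_3,\dots,u_n),
    \qquad
    \eta''=(x,\,u_1/x,\,u_2,\dots,u_n),
  \end{equation*}
  with $x^{-1}$ allowed in the first.  The $\tau_i$ are regular
  functions of $\eta'\in\oC^\times\times\oC^n$ and of
  $\eta''\in\oC^{n+1}$.  Up to sign, the two Jacobians are
  \begin{equation*}
    x^{-1}\prod_{a<b,\ (a,b)\neq(1,2)}(u_a-u_b)
    \qquad\text{and}\qquad\prod_{a<b}(u_a-u_b).
  \end{equation*}
  Where a Jacobian is nonzero, the corresponding coordinates are
  locally holomorphic functions of $\tau$.  The coefficients of $f$
  are then holomorphic near the image point, again by the chain rule.

  For a point $\tau$, the $u_a$ are the roots of
  $X^n-\tau_1X^{n-1}+\dots+(-1)^n\tau_0\tau_n$.  The system $\eta'$
  covers every point with $\tau_0\neq0$ and at least $n-1$ distinct
  roots.  The system $\eta''$ covers every point with $\tau_0=0$ and
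  $n$ distinct roots: let $u_2,\dots,u_n$ be the nonzero roots and
  give $u_1/x$ the value $\tau_n/(u_2\cdots u_n)$.  The remaining
  points form a set of codimension at least two, which cannot contain
  the polar divisor of a rational function.
\end{proof}

Lemmas~\bref{member}, \bref{lower}, and~\bref{upper} together give
\begin{equation}\label{m=0}
  \WW{n[0]}(k)=\langle\cE_{n[0]},\cF_{n[0]}\rangle,
  \qquad \ch\WW{n[0]}(k)=\chi .
\end{equation}

\subsection{Changing the root system}\label{sec:reflection}
Neighboring realizations differ only in the way one $\beta\gamma$
system is bosonized.

\begin{lemma}\label{reflect}
  For $1\leq j\leq n$, replacing bosonization \textup{(I)} with
  \textup{(II)} in~\bref{sec:ferm} gives an isomorphism
  $\WW{n[j-1]}(k)\to\WW{n[j]}(k)$ that preserves charge and dimension.
\end{lemma}

\begin{proof}
  The first algebra lies in $\ker S_u$ and the second in $\ker
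  S_{-u}$.  We identify both kernels with $\cB\otimes\pi$; the charges
  and dimensions of $\beta$ and $\gamma$ then agree.  The momenta
  $\alpha_a=h_{a+1}-h_a$ with $a\neq j-1,j$ are common to the two
  realizations.  The remaining momenta are paired as follows:
  \begin{equation*}
    \begin{array}{lll}
      &n[j-1],\ \text{bosonization (I)}\qquad&n[j],\ \text{bosonization (II)}\\[3pt]
      \text{if }j<n:\quad&\alpha_j=-KY+h_{j+1}&u_{j+1}=(u-KY)+h_{j+1},\\
      \text{if }j>1:&-u_{j-1}=(KY-u)-h_{j-1}\quad&\alpha_{j-1}=KY-h_{j-1}.
    \end{array}
  \end{equation*}
  We claim that the two screenings in each row have the same kernel in
  $\cB\otimes\pi$.  By skew-symmetry,
  $S_\mu A=\pm\Res_{z=0}e^{z\dd}A(-z)e^\mu$, where the sign depends
  only on the charge of~$A$.  The kernel is thus determined by the
  $\cB\otimes\pi$-module generated by $e^\mu$, with its generator and
  the action of~$\dd$.  The $\pi$-components of the momenta agree in
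  each row, so only the $\cB$-modules have to be compared.

  In the first row, these are generated by $v=e^{-KY}$ in (I) and by
  $v=e^{u-KY}$ in~(II).  Here $\beta_{(0)}v$ equals $-Ke^{-(K+1)Y}$
  and $e^{u-(K+1)Y}$ respectively, and in both cases Wick's theorem
  gives
  \begin{equation*}
    \gamma(z)v=O(1),\qquad \beta(z)v=O(z^{-1}),\qquad
    \gamma(z)\beta_{(0)}v=-Kv+z\,\dd v+O(z^2).
  \end{equation*}
  The first two relations and $\gamma_{(-1)}\beta_{(0)}v=-Kv$ define
  the module $\gamma_{(-1)}^{-K}\oC[\gamma_{(-1)}^{\pm1}]$ tensored
  with the Fock space of the other modes.  It is irreducible because
  $K\notin\oZ$.  Both of our modules are therefore isomorphic to it,
  with matching generators.  The isomorphism commutes with $\dd$
  because $\dd v=\gamma_{(-2)}\beta_{(0)}v$ in both.  The second row
  follows from the first by the substitution $(u,Y)\mapsto(-u,-Y)$,
  which exchanges (I) and (II) up to the automorphism
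  $(\gamma,\beta)\mapsto(\beta,-\gamma)$.
\end{proof}

Every $\WW{n[m]}(k)$ is thus isomorphic to $\WW{n[0]}(k)$ and has the
character~$\chi$.  The components of charge $\pm1$ and dimension
$\frac n2$ are one-dimensional, so the isomorphism sends $\cE_{n[0]}$
and $\cF_{n[0]}$ to nonzero multiples of $\cE_{n[m]}$ and
$\cF_{n[m]}$.  With~\eqref{m=0}, this proves Theorem~\bref{thm:free}
and the first statement of Theorem~\bref{thm:coset}.

\section{$\WW{n}$ algebras from the affine superalgebra}\label{sec:affine}
Let $E_{ij}$, $0\leq i,j\leq n$, be the matrix units of $\GL{n|1}$.
The index $0$ is odd, the others are even, and $\str
E_{ii}=(-1)^{|i|}$.  The fermionic currents are $e_a=E_{a0}$ and
$f_a=E_{0a}$, $1\leq a\leq n$.  The even subalgebra of $\SL{n|1}$ is
$\GL{n}=\SL{n}\oplus\oC J$, where
\begin{equation*}
  J=-\frac{E_{11}+\dots+E_{nn}+nE_{00}}{n-1},\qquad
  [J,e_a]=e_a,\qquad (J,J)=-\frac{nk'}{n-1}.
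\end{equation*}
Let $\omega$ be a free current with $(\omega,\omega)=-n$ (it is
$\sqrt n\,\dd\phi$ in~\cite{FS}), and let $\cG$ be the lattice vertex
superalgebra generated by $e^{\pm\omega}$.  We grade
$\hSL{n|1}_{k'}\otimes\cG$ by giving charge $0$ and dimension $1$ to
all currents, and charge $s$ and dimension $-ns^2/2$ to $e^{s\omega}$.
Let $\cC$ be the commutant of $\hSL{n}$ and $J+\omega$ in this
algebra.  It contains the elements
\begin{equation*}
  \bE=e_1\cdots e_n\,e^{\omega},\qquad \bF=f_n\cdots f_1\,e^{-\omega}
\end{equation*}
of charges $\pm1$ and dimension $\frac n2$.  We prove
Theorem~\bref{thm:coset} in the following sharper form.

\begin{Thm}\label{thm:coset2}
  Let $k\notin\oQ$ and $\kappa\kappa'=1$.  Then $\bE$ and $\bF$
  generate $\cC$.  For every $m$, there is a graded isomorphism
  $\cC\to\WW{n[m]}(k)$ that sends them to nonzero multiples of
  $\cE_{n[m]}$ and $\cF_{n[m]}$.
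\end{Thm}

\subsection{The homomorphism}\label{sec:hom}
Here the level need not be generic.  We fix $\kappa'$ and lower the
rank.  For $0\leq r\leq n$, let $\cU_r$ be the universal affine vertex
superalgebra of $\GL{r|1}$ with the invariant form
\begin{equation*}
  (X,X')_r=(\kappa'-r+1)\str(XX')+\str X\,\str X'.
\end{equation*}
Then $\cU_n$ contains $\hSL{n|1}_{k'}$, and $\cU_0$ is generated by
one current $p_0=E_{00}$ with $(p_0,p_0)=-\kappa'$.

\subsubsection{One Wakimoto step}
Let $r\geq1$.  We tensor $\cU_{r-1}$ with a free current $p_r$ such
that $(p_r,p_r)=\kappa'$, and with ghosts $\beta_i,\gamma_i$, $0\leq
i<r$, of parity $|i|$, such that
$\beta_i(z)\gamma_j(w)\sim\delta_{ij}/(z-w)$.  A product of fields
stands for the product of their $(-1)$st modes applied to the vacuum.
Put $N=\sum_i\gamma_i\beta_i$.  The following formulas are of a
well-known type~\cite{FF}; we verify them for completeness.

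\begin{lemma}\label{wakimoto}
  There is a homomorphism $\rho$ from $\cU_r$ to this tensor product
  such that, for $0\leq i,j<r$,
  \begin{gather*}
    \rho(E_{ri})=\beta_i,\qquad
    \rho(E_{ij})=E_{ij}+\gamma_i\beta_j,\qquad
    \rho(E_{rr})=p_r-N,\\
    \rho(E_{ir})=(\kappa'-r+1)\dd\gamma_i+\gamma_i(p_r-N)
    -\sum_{j}(-1)^{|i||j|}\gamma_jE_{ij}.
  \end{gather*}
\end{lemma}

\begin{proof}
  The nonnegative modes of $\beta_l$ act as derivatives with respect
  to $\gamma_l,\dd\gamma_l,\dots$.  Differentiating the formulas shows
  that all OPEs involving $\rho(E_{rl})$ are correct.  Next, the
  $\gamma_i\beta_j$ are $\GL{r-1|1}$ currents for the form
  $-\str(XX')$, and $N$ corresponds to the unit matrix, of supertrace
  $r-2$.  Hence the OPEs among the $\rho(E_{ij})$ and $\rho(E_{rr})$
  are also correct.

  The other OPEs follow without calculation.  Give weight $-1$ to
  $E_{ri}$ and $\beta_i$, weight $1$ to $E_{ir}$ and $\gamma_i$, and
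  weight $0$ to the other generators.  For modes $X,X'$ of the
  currents, put $\Delta(X,X')=[\rho X,\rho X']-\rho[X,X']$.  We have
  shown that $\Delta$ vanishes in total weight $\leq0$, and we proceed
  by induction on the weight.  For $Z$ of weight $-1$, the Jacobi
  identity gives
  \begin{equation*}
    [\rho Z,\Delta(X,X')]=\Delta([Z,X],X')\pm\Delta(X,[Z,X'])=0 .
  \end{equation*}
  So for currents $A,B$ and $s\geq0$, the vector
  $\Delta(A_{(s)},B_{(-1)})1=\rho(A)_{(s)}\rho(B)-\rho(A_{(s)}B)$ is
  annihilated by the nonnegative modes of all~$\beta_l$.  It therefore
  contains no $\gamma_l$.  Since it has positive weight, it is zero.
\end{proof}

\subsubsection{Discarding the bosonic ghosts}
Put $\sE_r=e_1\cdots e_r$ and $\sF_r=f_r\cdots f_1$, with
$\sE_0=\sF_0=1$.  Let $\cA_r\subset\cU_r$ be the subalgebra generated
by $\sE_r$, $\sF_r$, and $E_{00}$.  We write $b_r=\beta_0$ and
$c_r=\gamma_0$ for the fermionic ghosts of the $r$th step.

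\begin{lemma}\label{recursion}
  There is a homomorphism from $\cA_r$ to the tensor product of
  $\cA_{r-1}$ with the free fields $p_r,b_r,c_r$ such that
  $E_{00}\mapsto E_{00}+c_rb_r$, $\ \sE_r\mapsto\sE_{r-1}b_r$, and
  \begin{equation}\label{key}
    \sF_r\mapsto\kappa'\,\dd c_r\,\sF_{r-1}
    +c_r\bigl((p_r+E_{00})_{(-1)}-\dd\bigr)\sF_{r-1}.
  \end{equation}
\end{lemma}

\begin{proof}
  We drop the subscript of $b_r,c_r,p_r$ and let $a$ run over
  $1,\dots,r-1$.  Since $\rho(e_a)=e_a+\gamma_ab$, $\rho(e_r)=b$, and
  $b^2=0$, we have $\rho(\sE_r)=\sE_{r-1}b$.  Next, put $\tilde
  f_a=\rho(f_a)=f_a+c\beta_a$ and $G=\tilde f_{r-1}\cdots\tilde f_1$.
  These lie in the supercommutative algebra generated by $f_a$,
  $\beta_a$, and~$c$.  Since $c^2=0$,
  \begin{equation*}
    \rho(f_r)=(\kappa'-r+1)\dd c+c(p+E_{00})-\sum_a\gamma_a\tilde f_a .
  \end{equation*}
  We compute $\rho(\sF_r)=\rho(f_r)_{(-1)}G$ using the rule
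  \begin{equation*}
    (A_{(-1)}B)_{(-1)}=\sum_{s\geq0}
    \bigl(A_{(-1-s)}B_{(s-1)}+B_{(-2-s)}A_{(s)}\bigr),
  \end{equation*}
  valid when $A$ or $B$ is even.  For $A=\gamma_a$ and $B=\tilde f_a$,
  every $B_{(s-1)}$ annihilates $G$, and so does every $A_{(s)}$ with
  $s>0$.  The mode $A_{(0)}$ replaces the factor $\tilde f_a$ in $G$
  with~$-c$.  Exchanging the two odd elements $\dd\tilde f_a$ and $c$,
  we obtain
  \begin{equation*}
    \sum_a(\gamma_a\tilde f_a)_{(-1)}G
    =\sum_a c\,\tilde f_{r-1}\cdots\dd\tilde f_a\cdots\tilde f_1
    =c\,\dd G .
  \end{equation*}
  For $A=c$ and $B=p+E_{00}$, only $c\,B_{(-1)}G$ and $\dd
  c\,B_{(0)}G$ survive.  Hence
  \begin{equation*}
    \rho(\sF_r)=\dd c\,\bigl(\kappa'-r+1+(E_{00})_{(0)}\bigr)G
    +c\bigl((p+E_{00})_{(-1)}-\dd\bigr)G .
  \end{equation*}

  The images of the three generators of $\cA_r$ thus contain no
  bosonic $\gamma_a$.  The $\beta_a$ are central in the subalgebra of
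  such elements, and setting them to zero is a homomorphism on this
  subalgebra.  It sends $G$ to $\sF_{r-1}$, on which $(E_{00})_{(0)}$
  acts by $r-1$.
\end{proof}

\begin{lemma}\label{hom}
  If $\kappa\kappa'=1$, there is a graded homomorphism
  $\langle\bE,\bF\rangle\to\cV$ such that $\bE\mapsto\pm\cE_{n[0]}$
  and $\bF\mapsto\pm\kappa'^{\,n}\cF_{n[0]}$.
\end{lemma}

\begin{proof}
  We compose the maps in~\bref{recursion} and bosonize the fermions.
  The currents $\nu_a=c_ab_a$ satisfy $(\nu_a,\nu_b)=\delta_{ab}$, and
  $c_a=e^{\nu_a}$, $b_a=e^{-\nu_a}$.  Define
  \begin{equation*}
    u_a=-\kappa(p_0+p_a)-\nu_a,\qquad Y=\omega-\nu_1-\dots-\nu_n .
  \end{equation*}
  Then
  $(u_a,u_b)=\kappa^2\kappa'(\delta_{ab}-1)+\delta_{ab}
  =K\delta_{ab}-\kappa$, $(u_a,Y)=1$, and $(Y,Y)=0$.  These are the
  relations~\eqref{gram}, so the $u_a$ and $e^{\pm Y}$ generate a copy
  of~$\cV$.

  The composite map on $\cA_r$ sends $E_{00}$ to
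  $p_0+\nu_1+\dots+\nu_r$ and $\sE_r$ to $b_1\cdots b_r$.  Suppose
  that $\sF_{r-1}$ goes to $P\,e^{\nu_1+\dots+\nu_{r-1}}$, with $P$ a
  differential polynomial in the currents.  In~\eqref{key}, the
  derivative of the exponential cancels the $\nu_a$ in the image
  of~$E_{00}$.  Therefore, $\sF_r$ goes to
  $c_r\,e^{\nu_1+\dots+\nu_{r-1}}$ times
  \begin{equation*}
    (\kappa'\nu_r+p_r+p_0-\dd)P=-\kappa'(\kappa\dd+u_r)P .
  \end{equation*}
  By induction,
  \begin{equation*}
    \sF_n\mapsto(-\kappa')^n
    \bigl((\kappa\dd+u_n)\cdots(\kappa\dd+u_1)1\bigr)\,c_n\cdots c_1 .
  \end{equation*}
  It remains to tensor with $\cG$ and note that $b_1\cdots
  b_ne^{\omega}=\pm e^Y$ and $c_n\cdots c_1e^{-\omega}=\pm e^{-Y}$.
  The gradings are preserved because they are preserved on $\bE$
  and~$\bF$.
\end{proof}

\begin{example}
  For $n=2$, we find
  $f_2f_1\mapsto\kappa'^{\,2}\bigl(u_2u_1+(k+1)\dd u_1\bigr)c_2c_1$.
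  This is the polynomial in the asymmetric three-boson realization of
  $\hSL2_k$.
\end{example}

\subsection{The character of the coset}\label{sec:char}
Now let $k'\notin\oQ$.  We use complete reducibility at irrational
level~\cite{KL} in the following form.  Let $M$ be a graded
$\hGL{n}$-module whose components are finite-dimensional semisimple
$\GL{n}$-modules and vanish in negative degrees.  If the level is
irrational on $\SL{n}$ and nonzero on $J$, then $M$ is induced from
the subspace $\Omega$ annihilated by all positive modes.  (For
$\hSL{n}$, the reason is that Sugawara weights of such vectors lie in
$\oQ/(k'+n)$ and cannot differ by a nonzero integer.)

We apply this to $M=\hSL{n|1}_{k'}$.  Let $y_a$ be the
$\GL{n}$-weight of~$e_a$.  By the Poincar\'e--Birkhoff--Witt theorem,
the character of $\Omega$ as a graded $\GL{n}$-module is
\begin{equation*}
  \prod_{a=1}^ng(y_a),\qquad
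  g(y)=\prod_{i\geq1}(1+yq^i)(1+y^{-1}q^i)=\sum_{l\in\oZ}g_ly^l .
\end{equation*}
Let $\Omega_s\subset\Omega$ be the space of $\SL{n}$-invariants on
which $J_{(0)}=ns$.  The currents $J+\omega$ and $H=(n-1)J-k'\omega$
are orthogonal, and their squares $-n\kappa'/(n-1)$ and $-nk'\kappa'$
are nonzero.  Consequently,
\begin{equation}\label{C-decomp}
  \cC=\bigoplus_{s\in\oZ}\oC\{H\}\otimes\Omega_s\otimes e^{s\omega}.
\end{equation}

\begin{lemma}\label{char}
  We have $\ch\cC=\chi$.
\end{lemma}

\begin{proof}
  By Weyl's character formula,
  $\ch\Omega_s=\det(g_{s-a+b})_{a,b=1}^n$.  Jacobi's triple product
  identity states that $g_l+g_{l+1}=\theta_l$, where
  $\theta_l=q^{l(l+1)/2}/(q)_\infty$.  Add row $a-1$ to row $a$ for
  $a=n,\dots,2$, and substitute $g_l=\sum_{j\geq0}(-1)^j\theta_{l+j}$
  in the first row.  With $\lambda=(s+j,s,\dots,s)$, this gives
  \begin{equation*}
    \ch\Omega_s=\sum_{j\geq0}(-1)^j\det(\theta_{\lambda_a-a+b})
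    =\sum_{j\geq0}(-1)^j\prod_a\theta_{\lambda_a}
    \prod_{a<b}\bigl(1-q^{\lambda_a-\lambda_b+b-a}\bigr).
  \end{equation*}
  The determinants here are of Vandermonde type, because
  $\theta_{l+b}=\theta_l\,q^{lb}q^{b(b+1)/2}$.  The last product is
  $(q)_1\cdots(q)_{n-2}\,(q)_{j+n-1}/(q)_j$.  By~\eqref{C-decomp}, the
  coefficient of $\zeta^s$ in $\ch\cC$ is therefore
  \begin{equation}\label{series}
    \frac{q^{-ns^2/2}\ch\Omega_s}{(q)_\infty}
    =\prod_{i=1}^{n-1}\frac1{(q^i)_\infty}\cdot
    \sum_{j\geq0}\frac{(-1)^j\,q^{j(j+1)/2+s(j+n/2)}}
    {(q)_j\,(q)_\infty\,(q^{j+n})_\infty}.
  \end{equation}
  For $0<q<1$, the $j$th term of the sum is minus the residue of
  \begin{equation*}
    \frac{\zeta^{-s-1}}{(\zeta q^{n/2})_\infty(\zeta^{-1}q^{n/2})_\infty}
  \end{equation*}
  at $\zeta=q^{-j-n/2}$.  These are all its poles outside the unit
  circle.  On the circles $|\zeta|=q^{-j-(n+1)/2}$, it decays faster
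  than any power of~$\zeta$.  By the residue theorem, the sum is the
  coefficient of $\zeta^s$ in the first factor of~\eqref{chi}.
\end{proof}

\subsection{End of the proof}\label{sec:end}
By Lemmas~\bref{char} and~\bref{hom} and Eq.~\eqref{m=0}, we have the
coefficientwise inequalities
\begin{equation*}
  \chi=\ch\cC\;\geq\;\ch\langle\bE,\bF\rangle\;\geq\;
  \ch\langle\cE_{n[0]},\cF_{n[0]}\rangle=\ch\WW{n[0]}(k)=\chi .
\end{equation*}
Hence $\bE$ and $\bF$ generate $\cC$, and the map in~\bref{hom} is an
isomorphism onto $\WW{n[0]}(k)$.  Together with~\bref{sec:reflection},
this proves Theorem~\bref{thm:coset2}.

The component of charge $0$ and dimension $1$ is one-dimensional, so
$H$ goes to a nonzero multiple of~$\cH$.  The mode $H_{(0)}$ acts on
the $s$th summand in~\eqref{C-decomp} by $ns\kappa'$, and
$(H,H)\neq0$.  The commutant of $H$ in $\cC$ is therefore $\Omega_0$,
which by definition is the commutant of $\hGL{n}$ in $\hSL{n|1}_{k'}$.
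This proves Theorem~\bref{thm:coset}.\qed

\begin{rem}\label{rational}
  One may instead define $\WW{n[m]}(k)$ as
  $\langle\cE_{n[m]},\cF_{n[m]}\rangle$ at every level.  This algebra
  is isomorphic to $\langle\bE,\bF\rangle$ for all
  $k'\notin\{-1,\dots,-n\}$, rational or not.  Indeed, each graded
  component of $\langle\bE,\bF\rangle$ is spanned by vectors that
  depend polynomially on $k'$, so its dimension cannot exceed the
  value at irrational~$k'$.  Thus $\ch\langle\bE,\bF\rangle\leq\chi$.
  For the stated $k'$, the products in~\eqref{lambda} with $j<n$ are
  nonzero.  Lemma~\bref{lower} then still holds, and the map
  in~\bref{hom} is injective.  Finally, the isomorphism $\ker
  S_u\to\ker S_{-u}$ in~\bref{reflect} exists for every $k$ and
  depends polynomially on it.  By continuity, it still sends the two
  currents of $n[j-1]$ to multiples of those of $n[j]$, and these
  multiples are nonzero because the map is injective.
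\end{rem}

\section{Conclusions}
The factored currents of $\WW{n}$ are the Wakimoto images of the
products of fermionic currents of $\hSL{n|1}$, with the bosonic ghosts
discarded.  Both the Miura form and the relation $\kappa\kappa'=1$ can
be read off from~\eqref{key}: the relation is the ratio of the
coefficients of its two derivative terms.

We have not determined the full centralizer or the full coset at
rational levels, where only Lemmas~\bref{member} and~\bref{hom} and
Remark~\bref{rational} are claimed.  Nor have we reproved the
identification of $\WW{n}$ with a Hamiltonian reduction~\cite{G},
which the argument does not need.  It would be interesting to know
whether a similar recursion gives the other trialities of~\cite{CL}.

\begin{thebibliography}{99}

\bibitem{AFN} D.~Adamovi\'c, B.~Feigin, and S.~Nakatsuka,
  \textit{Center of the affine $\mathfrak{gl}_{n|1}$ at the critical
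    level and pseudo-differential operators}, arXiv:2601.21850.

\bibitem{ACL} T.~Arakawa, T.~Creutzig, and A.\,R.~Linshaw,
  \textit{W-algebras as coset vertex algebras}, Invent. Math. 218
  (2019), arXiv:1801.03822.

\bibitem{BBF} M.~Bershtein, J.-E.~Bourgine, and E.~Fursman,
  \textit{Deformed W-algebras and chiralized cluster seeds: subregular
    W-algebras and inverse quantum Hamiltonian reduction},
  arXiv:2606.30032.

\bibitem{BFM} M.~Bershtein, B.~Feigin, and G.~Merzon, \textit{Plane
    partitions with a ``pit'': generating functions and representation
    theory}, Selecta Math. 24 (2018).

\bibitem{CGN} T.~Creutzig, N.~Genra, and S.~Nakatsuka, \textit{Duality
    of subregular W-algebras and principal W-superalgebras}, Adv.
  Math. 383 (2021), arXiv:2005.10713.

\bibitem{CH} T.~Creutzig and Y.~Hikida, \textit{Correlator
    correspondences for Gaiotto--Rap\v{c}\'ak dualities and first
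    order formulation of coset models}, arXiv:2109.03403.

\bibitem{CL} T.~Creutzig and A.\,R.~Linshaw, \textit{Trialities of
    W-algebras}, Camb. J. Math. 10 (2022), arXiv:2005.10234.

\bibitem{FL} V.\,A.~Fateev and S.\,L.~Lukyanov, \textit{The models of
    two-dimensional conformal quantum field theory with $Z_n$
    symmetry}, Int. J. Mod. Phys. A3 (1988).

\bibitem{FF} B.\,L.~Feigin and E.\,V.~Frenkel, \textit{Affine
    Kac--Moody algebras and semi-infinite flag manifolds}, Commun.
  Math. Phys. 128 (1990).

\bibitem{FS} B.\,L.~Feigin and A.\,M.~Semikhatov, \textit{$\WW{n}$
    algebras}, Nucl. Phys. B698 (2004), arXiv:math/0401164.

\bibitem{Fr} E.~Frenkel, \textit{Langlands Correspondence for Loop
    Groups}, Cambridge Univ. Press, 2007.

\bibitem{FMS} D.~Friedan, E.~Martinec, and S.~Shenker,
  \textit{Conformal invariance, supersymmetry and string theory},
  Nucl. Phys. B271 (1986).

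\bibitem{G} N.~Genra, \textit{Screening operators for W-algebras},
  Selecta Math. 23 (2017), arXiv:1606.00966.

\bibitem{GK} N.~Genra and T.~Kuwabara, \textit{Strong generators of
    the subregular W-algebra and combinatorial description at critical
    level}, arXiv:1811.08755.

\bibitem{GMM} A.~Gerasimov, A.~Marshakov, and A.~Morozov, \textit{Free
    field representation of parafermions and related coset models},
  Nucl. Phys. B328 (1989).

\bibitem{KR} V.\,G.~Kac and A.\,K.~Raina, \textit{Bombay Lectures on
    Highest Weight Representations of Infinite Dimensional Lie
    Algebras}, World Scientific, 1987.

\bibitem{KL} D.~Kazhdan and G.~Lusztig, \textit{Tensor structures
    arising from affine Lie algebras. I}, J. Amer. Math. Soc. 6
  (1993).

\bibitem{L} A.\,R.~Linshaw, \textit{Universal two-parameter
    $W_\infty$-algebra and vertex algebras of type $W(2,3,\dots,N)$},
  Compos. Math. 157 (2021).

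\bibitem{LS} A.~Litvinov and L.~Spodyneiko, \textit{On W algebras
    commuting with a set of screenings}, arXiv:1609.06271.

\end{thebibliography}

\end{document}
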